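# Neural simulation-based inference of the Higgs trilinear self-coupling with guaranteed coverage and optimal power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural simulation-based inference (NSBI) has been used to project constraints on the Higgs trilinear self-coupling from off-shell Higgs production. Those projections treat the trained networks as exact, and their optimality was checked only against a parton-level benchmark without the quark-initiated background. In this article, we replace the final step of the analysis by an unbinned test that needs one finite, weighted Monte Carlo sample. We prove that its coverage holds for any network and any sample size. We also prove an upper limit on the power of every test with this guarantee. Our test reaches the limit up to explicit finite-sample terms and a loss quadratic in the network error. Finally, we derive computable bounds that converge to the true optimum when backgrounds and neutrinos are present. The results are analytic, and no new numerical limit on the self-coupling is reported.

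## 1 Introduction

The Higgs trilinear self-coupling enters $gg\to h^*\to ZZ$ through loop corrections [1], and CMS has recently included it in an off-shell measurement [2]. The effect is small and lies under a large $q\bar q\to ZZ$ continuum, so the statistical treatment matters.

Ghosh, Griese, Haisch and Park [3] combined a matrix-element regression with a classifier to estimate the likelihood ratio for $pp\to ZZ$. They project $-11.6<\kappa_\lambda<21.4$ at the high-luminosity LHC (HL-LHC). They show that their networks approach the parton-level sensitivity in $gg\to4\ell$. For the $2\ell2\nu$ channel and the full $pp$ process, the attainable optimum remains unknown. Network errors and the finite size of the Monte Carlo (MC) samples are left out.

Several remedies for these two effects exist. ATLAS uses ensembles and pseudo-experiments resampled from simulation [4]. Weighted ensembles give asymptotic uncertainties if they are well specified [5]. Learned categories recover the reliability of a binned fit at some cost in sensitivity [6]. Other recent work repairs trained networks [7] or corrects finite Asimov samples [8]. None of these has a finite-sample coverage guarantee. For histograms, finite MC statistics is a classical subject [9,10], and the asymptotic efficiency of the Barlow–Beeston fit is discussed in [11].

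The closest results with proofs are [12,13]. Gerber and Polyanskiy [12] find the trade-off between data and unweighted simulation up to constant factors. Forré and Brenner [13] construct a sequential test that is valid for any network. It uses unweighted simulations, has no rate term, and is approximately optimal in expected log-evidence rather than in power at a given confidence level (CL).

Here we treat the extended, unbinned problem with weighted events and determine the optimal power, including its constant. To our knowledge, this is the first NSBI construction with both finite-sample coverage and a matching upper limit on the power of all competing methods.

Section 2 fixes the physics model and Section 3 the statistical one. Section 4 constructs the test, and Section 5 studies its sensitivity. We conclude in Section 6. The proofs are collected in the appendices.

## 2 BSM parametrization

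We use the operators of [3],

$$Q_H=(H^\dagger H)^3,\qquad Q_{tH}=(H^\dagger H)\,\bar q\widetilde Ht,\qquad Q_{HG}=(H^\dagger H)\,G^a_{\mu\nu}G^{a,\mu\nu},$$

with real Wilson coefficients $C=\{C_H,C_{tH},C_{HG}\}$ and suppression scale $\Lambda$. The self-coupling modifier is $\kappa_\lambda=1-2v^4C_H/(m_h^2\Lambda^2)$.

We write $C$ for the point being tested and $\bar C$ for the point at which the power is evaluated. In projections, $\bar C=0$ is the Standard Model (SM). The only property of the model that we need is that simulated events can be reweighted to any $C$.

## 3 Anatomy of a simulated $pp\to ZZ$ sample

### 3.1 MC model

A simulated event $e$ consists of a process label, parton momenta $z$ and observables $x(e)$. Functions of $x$ are set to zero for events that fail the selection. We generate a Poisson-distributed number of independent events, so the sample $\{e_j\}$ is a Poisson process with finite intensity $\mu$. The measure $\mu$ contains the shower and detector response and is not known.

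Each event has a known weight $u_C(e)$, its contribution to the predicted yield. For unweighted SM samples,

$$u_C=u_g\,\frac{|\mathcal M(z;C)|^2}{|\mathcal M(z;0)|^2}\quad(gg),\qquad u_C=u_q\quad(q\bar q),$$

where $u_g$ and $u_q$ are the ratios of expected to simulated events. We assume $0\le u_C\le u_{\max}$. Such a bound can be arranged by sampling from the incoherent sum of the amplitudes that multiply the monomials in $C$, by the Cauchy–Schwarz inequality.

The data $\{x_i\}$ form an independent Poisson process. Its intensity $\nu_C$ is defined by

$$\int f\,d\nu_C=\int f(x(e))\,u_C(e)\,d\mu(e)\quad\text{for all bounded }f. \tag{1}$$

Some properties of $\mu$ may be known, such as total cross sections or parton-level distributions. We describe them by a linear space $\mathcal K$ of bounded functions $k(e)$ with known integrals $c(k)=\int k\,d\mu$. The choice $\mathcal K=\{0\}$ is allowed. A finite measure with these integrals is called *admissible*.

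A test of $C$ is *valid* if, when $C$ is true, it rejects with probability at most $\alpha$ for every admissible $\mu$. The probability refers to both the data and the simulated sample. The points not rejected by valid tests form a confidence region with coverage at least $1-\alpha$.

### 3.2 Failure of the plug-in likelihood

In [3] the learned ratio is rescaled to have unit SM average. This does not remove the bias for data drawn from the true model.

Consider two bins with yields $N(1\pm C)/2$ and a learned ratio $1\pm(1+\epsilon)C$. The SM average is already one. The fit nevertheless converges to $\bar C/(1+\epsilon)$, while its uncertainty falls like $N^{-1/2}$. For $\epsilon\ne0$ and $\bar C\ne0$, the coverage tends to zero.

Ref. [3] recommends a Neyman construction for real analyses. An exact construction from $B$ independent pseudo-experiments has smallest $p$-value $1/(B+1)$, so it needs $B\ge21$ at $2\sigma$. The $2\ell2\nu$ sample of [3] contains fewer than seven HL-LHC datasets.

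## 4 NSBI analysis

### 4.1 Test statistic

For a bounded function $f(x)$ and $k\in\mathcal K$, define

$$\eta(e)=k(e)-u_C(e)f(x(e)),\qquad S=\sum_if(x_i)+\sum_j\eta(e_j)-c(k). \tag{2}$$

By (1), $S$ has mean zero when $C$ is true, whatever $f$, $k$ and the admissible $\mu$ are. The networks will be used only to choose $f$ and $k$.

We regard $\xi=(f,\eta)$ as one function on the disjoint union of data events and simulated events. These functions form a linear space $\Xi$. When $\bar C$ is true, the union is a Poisson process with intensity $\rho=\nu_{\bar C}\oplus\mu$. We use the scalar product of $L^2(\rho)$, so that

$$\|\xi\|^2=\int f^2\,d\nu_{\bar C}+\int\eta^2\,d\mu .$$

Let $\Delta=1-d\nu_C/d\nu_{\bar C}$, which we assume exists and is bounded. Under $\bar C$,

$$\mathbb E S=\int f\Delta\,d\nu_{\bar C}=\langle\xi,(\Delta,0)\rangle,\qquad \operatorname{Var}S=\|\xi\|^2. \tag{3}$$

### 4.2 Optimal observable

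Let $\xi_*$ be the orthogonal projection of $(\Delta,0)$ onto the closure of $\Xi$, and put $I_*=\|\xi_*\|^2$. We assume $I_*>0$. If $\theta$ is the angle between $\xi$ and $\xi_*$, then (3) gives

$$\frac{\mathbb ES}{\|\xi\|}=\sqrt{I_*}\,\cos\theta. \tag{4}$$

The sensitivity of $S$ is therefore $I(\xi)=I_*\cos^2\theta$.

For $\mathcal K=\{0\}$ the projection is explicit. Define the local MC variance $\bar u(x)$ by $\int f\bar u\,d\nu_{\bar C}=\int f\,u_C^2\,d\mu$ for all bounded $f$. Then $\|\xi\|^2=\int f^2(1+\bar u)\,d\nu_{\bar C}$, and comparison with (3) yields

$$f_*=\frac{\Delta}{1+\bar u},\qquad I_*=I_0\equiv\int\frac{\Delta^2}{1+\bar u}\,d\nu_{\bar C}. \tag{5}$$

This is the optimal observable [14], damped where the simulation is sparse. It is the unbinned counterpart of adding the sum of squared weights to the variance of a bin [10].

Enlarging $\mathcal K$ enlarges $\Xi$, so in general

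$$I_0\le I_*\le I_\infty\equiv\int\Delta^2\,d\nu_{\bar C}. \tag{6}$$

The Asimov value of $-2\ln\lambda$ for the exact likelihood ratio $\lambda$ is $2\int[-\ln(1-\Delta)-\Delta]\,d\nu_{\bar C}$. For small $\Delta$ this reduces to $I_\infty$, which is thus the idealized sensitivity targeted in [3].

### 4.3 NN training

The projection can be learned from pooled $gg$ and $q\bar q$ events with the loss

$$\mathcal L=\sum_j\left[u_{\bar C}f^2+\eta^2-2(u_{\bar C}-u_C)f\right](e_j).$$

This adapts training on reweighted events [15] to include the MC variance. By (1) and (3), $\mathbb E\mathcal L=\|\xi-\xi_*\|^2-I_*$. The distance from $\xi_*$ to the line through $\xi$ is at most $\|\xi-\xi_*\|$, so

$$I_*-I(\xi)=I_*\sin^2\theta\le\|\xi-\xi_*\|^2. \tag{7}$$

The loss of sensitivity is quadratic in the network error.

The networks of [3] can also be used unchanged. Let $R(x;C)$ be their ratio of BSM to SM $gg$ rates, and $r(x)$ their ratio of $q\bar q$ to $gg$ densities. For $\bar C=0$,

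$$\Delta=\frac{\sigma_g\,(1-R)}{\sigma_g+\sigma_q\,r},$$

where $\sigma_g$ and $\sigma_q$ are the SM cross sections. Take $f=\Delta$ and $\mathcal K=\{0\}$, and suppose $\bar u\le\bar u_{\max}$. The Kantorovich inequality gives

$$\cos^2\theta=\frac{\left(\int\Delta^2d\nu_{\bar C}\right)^2}{\int\Delta^2(1+\bar u)\,d\nu_{\bar C}\int\Delta^2(1+\bar u)^{-1}d\nu_{\bar C}}\ge\frac{4(1+\bar u_{\max})}{(2+\bar u_{\max})^2}. \tag{8}$$

A relative network error $\epsilon<1$ in the norm $\|\cdot\|$ adds at most $\arcsin\epsilon$ to $\theta$. For $\bar u_{\max}=0.25$ and $\epsilon=0.1$, one still has $\cos^2\theta>0.95$.

Training must use events that do not enter (2), and all statements below are conditional on those events. Reserving a fraction $\phi$ of the sample for training multiplies the second term of $\|\xi\|^2$ by $1/(1-\phi)$ and leaves $\mathbb ES$ unchanged. It therefore costs at most a factor $1-\phi$ in $I(\xi)$.

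### 4.4 Calibration

When $C$ is true, the variance of $S$ is

$$s^2=\int\omega\,d\mu,\qquad\omega=u_Cf^2+\eta^2.$$

We estimate it by $\hat s^2=\sum_j\omega(e_j)$.

Let $b\ge\sup|\xi|$ and $\omega_{\max}\ge\sup\omega$ be bounds fixed in advance, for instance by clipping the network output. One may always take $\omega_{\max}=(1+u_{\max})b^2$. For $k=0$ one may take $\omega_{\max}=u_{\max}(1+u_{\max})b^2$.

Choose $0<\delta<\alpha\le1/2$. Let $\Phi$ be the standard normal distribution function, define $t_p$ by $\Phi(t_p)=1-p$, and set

$$a=\sqrt{2\,\omega_{\max}\ln(2/\delta)},\qquad\hat\alpha=\alpha-\delta-\frac{0.31\,b}{\hat s-a}.$$

The test is

$$\text{reject }C\quad\text{if}\quad\hat s>a,\quad\hat\alpha>0\quad\text{and}\quad S>(\hat s+a)\,t_{\hat\alpha}. \tag{9}$$

**Theorem 1 (coverage).** *The test (9) is valid for every $\xi\in\Xi$, every luminosity and every size of the simulated sample.*

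The proof is in Appendix A. It combines a normal approximation with a confidence bound on the variance, a strategy taken from [16,17]. No pseudo-experiments are needed, and the same sample may be used for all $C$.

## 5 Sensitivity study

### 5.1 Power and its upper limit

Let $\beta$ denote the probability of rejecting $C$ when $\bar C$ is true.

**Theorem 2 (power).**

*(i) Suppose that $s>2a$ and $\alpha'\equiv\alpha-\delta-0.31\,b/(s-2a)>0$. The test (9) satisfies*

$$\beta\ge\Phi\!\left(\sqrt{I_*}\cos\theta-\frac{s+2a}{\|\xi\|}\,t_{\alpha'}\right)-\frac{0.31\,b}{\|\xi\|}-\delta, \tag{10}$$

*where $\left|s^2/\|\xi\|^2-1\right|\le\sup|\Delta|$.*

*(ii) Let $b_*=\sup|\xi_*|$ and $\varepsilon=0.4\,b_*/\sqrt{I_*}$. Suppose that $b_*\le0.1$ and $\alpha+\varepsilon\le1/2$. Every valid test satisfies*

$$\beta\le\Phi\!\left(\sqrt{I_*}-\sqrt{1-b_*}\;t_{\alpha+\varepsilon}\right)+\varepsilon. \tag{11}$$

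The two parts are proved in Appendices A and B. Part (ii) allows any use of the data and the simulated sample, including training, ensembling, binning and resampling.

The bounds meet when no single event is decisive. Let the data and the simulation grow together with $u_{\max}$ bounded, and let $C$ approach $\bar C$ so that $I_*$ has a finite positive limit. Suppose that $\sup|\Delta|$, $b_*$ and $b/\|\xi\|$ tend to zero; we call this the Gaussian limit. For $\mathcal K=\{0\}$, the condition on $b_*$ follows from that on $\Delta$ by (5).

With $\delta=b/\|\xi\|$ one has $a/\|\xi\|=O(\delta\sqrt{\ln(1/\delta)})$, and therefore

$$\beta_{\text{test (9)}}\ge\Phi\big(\sqrt{I_*}\cos\theta-t_\alpha\big)-o(1),\qquad\beta_{\text{any valid test}}\le\Phi\big(\sqrt{I_*}-t_\alpha\big)+o(1). \tag{12}$$

The test is thus asymptotically most powerful if $\theta\to0$ and the training fraction $\phi\to0$, at any rates. The expected volume of a confidence region equals $\int(1-\beta)\,dC$ [18]. The same tests therefore minimize this volume at $\bar C$, on bounded sets of the rescaled parameter where these conditions hold.

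Ref. [3] suggests that better multivariate separation of $gg$ and $q\bar q$ events could strengthen its limits. By (6) and (11), no classifier acting on the same events and observables can raise the sensitivity above $I_\infty$. If the networks of [3] are accurate, a gain of this kind requires new observables or additional events.

### 5.2 Sparsely populated regions

If a few events dominate, as may happen in the high-mass tail for $C_{HG}\neq0$, the margins in (9) become large. A statistic that needs no normal approximation is then preferable. For $\xi\in\Xi$ with $\xi\ge-1$, let

$$W_\xi=e^{-c(k)}\prod_i\big[1+f(x_i)\big]\prod_j\big[1+\eta(e_j)\big]. \tag{13}$$

**Theorem 3 (exact evidence).** *When $C$ is true, $\mathbb EW_\xi=1$ for every admissible $\mu$. Rejecting for $W_\xi\ge1/\alpha$ is therefore valid.*

*Suppose that $\xi^\dagger$ maximizes $\int\ln(1+\xi)\,d\rho-c(k)$ and that $\inf\xi^\dagger>-1$. Then $W_{\xi^\dagger}$ has the largest expected logarithm under $\bar C$ among all non-negative statistics whose mean under $C$ is at most one for every admissible $\mu$. For $\mathcal K=\{0\}$, such a maximizer exists if $\sup\Delta<1/(1+u_{\max})$.*

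The proof in Appendix C applies the duality of [19] to the constraint (1). Unbiased Poisson product estimators were used for collider likelihoods in [20]. In contrast to [13], Theorem 3 includes weights and rates, and the optimum is exact at every sample size.

### 5.3 Distance from the optimum

It remains to bound $\cos\theta$ for a trained network. This is possible when the joint density can be evaluated, as in the parton-level simulation of [3].

Write a selected event as $e=(x,y)$, where $y$ contains the process label and the unobserved momenta. Let $d\mu=m(x,y)\,dx\,dy$, with $m$ built from parton densities and squared matrix elements, and assume $u_{\bar C}>0$. At fixed $x$, draw $y_1,\dots,y_J$ independently from a density $h(y|x)$ that is positive wherever $m$ is. Define

$$A_J=\frac1J\sum_{n=1}^J\frac{(u_{\bar C}-u_C)\,m}{h}\bigg|_{y_n},\qquad B_J=\frac1J\sum_{n=1}^J\frac{u_{\bar C}\,m}{h}\bigg|_{y_n},\qquad U_J=\int dx\;\mathbb E\,\frac{A_J^2}{B_J},$$

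with $0/0=0$.

**Theorem 4 (computable ceiling).** *If $U_1<\infty$, then $U_1\ge U_2\ge\dots$ and $U_J\to I_\infty$. If $u_{\bar C}$ is replaced by $u_{\bar C}+u_C^2$ in $B_J$, the same holds with limit $I_0$.*

The proof in Appendix D follows the convexity argument used for $f$-divergences in [21]. Together with (6) it gives $\cos^2\theta\ge I(\xi)/U_J$. Both factors can be estimated by MC integration, with the usual statistical errors.

The first term, $U_1=\int(u_{\bar C}-u_C)^2/u_{\bar C}\,d\mu$, receives no contribution from $q\bar q$ events. It is the quadratic form of the $gg$-only parton-level benchmark of [3]. The later terms converge to the optimum with backgrounds and neutrinos included. They separate information lost by the network from information that is absent from the data.

### 5.4 HL-LHC sample sizes

At $3\,\mathrm{ab}^{-1}$, the cross sections of [3] give $1.7\times10^4$ $gg$ events and $1.35\times10^5$ $q\bar q$ events in the $4\ell$ channel. Three million simulated events per process correspond to $u_g\simeq0.006$ and $u_q\simeq0.045$. In the $2\ell2\nu$ channel, one million simulated events for $1.53\times10^5$ expected events correspond to an average weight of $0.15$.

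Take $\alpha=0.0455$, for which $t_\alpha=1.69$. In the Gaussian limit, (12) shows that $C$ is excluded with probability at least one half once $I_*\cos^2\theta>2.86$. No valid test achieves this for $I_*<2.86$.

If $\bar u\le0.25$ and $\cos^2\theta\ge0.95$, the condition $I_\infty>3.8$ is sufficient. The usual likelihood-ratio criterion, which treats the simulation as exact, requires $I_\infty>4$ for one coefficient and $I_\infty>6.18$ for two. Under these assumptions, the median expected region lies inside the usual one even after the MC uncertainty is included.

The lower threshold comes from directing each test at the SM, an idea due to Pratt [18] and recently studied for NSBI in [22]. Its price is a larger region when the truth is far from the SM. Applying (9) to $\pm\xi$ at level $\alpha/2$ gives a two-sided version with the same coverage guarantee.

At finite size, the critical value in (9) is at most $(s+2a)\,t_{\alpha'}$ with probability at least $1-\delta$. Table 1 evaluates this expression. A pure rate measurement in one channel has $b/s\simeq0.003$.

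| | $b/s=0.003$ | $b/s=0.01$ | $b/s=0.03$ |
|---|---|---|---|
| $u_{\max}=0.05$ | 1.73 | 1.78 | 1.92 |
| $u_{\max}=0.25$ | 1.74 | 1.82 | 2.07 |

*Table 1: Bound on the critical value in units of $s$, for $k=0$, $\alpha=0.0455$ and $\delta=0.002$. The Gaussian limit is 1.69.*

The margin is small when each event contributes little to $S$. For one coefficient it can still use up the gain just described, since for example $1.82^2\times1.25>4$.

## 6 Conclusions

We have shown that NSBI for off-shell Higgs production does not need accurate networks for coverage. The test (9) is valid with any network and one finite weighted sample. Network errors reduce its sensitivity only at second order.

With finite simulation, the optimum is set by $I_*$ rather than by the exact likelihood ratio. Our test attains this optimum in the Gaussian limit, and Theorem 3 gives an exact optimum for the expected log-evidence outside that limit. Theorem 4 makes near-optimality checkable for the $2\ell2\nu$ channel and the full $pp\to ZZ$ process.

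We have not trained networks, so we quote no new interval for $\kappa_\lambda$. The results assume a correct simulator, independent events and bounded non-negative weights. Systematic effects described by reweighting can be added as further parameters, with $C$ rejected only if it is rejected for all their values. This preserves coverage, but we have not proved optimality in that case.

## Appendix A: Coverage and power

**Two tools.** Consider a Poisson process with finite intensity $\rho'$ and a bounded function $g$. The sum $G$ of $g$ over its points has mean $\int g\,d\rho'$ and variance $\sigma^2=\int g^2d\rho'$. For $\sigma>0$, the Berry–Esseen inequality for Poisson sums [23] states that

$$\sup_t\left|P\!\left(\frac{G-\mathbb EG}{\sigma}\le t\right)-\Phi(t)\right|\le0.3041\,\frac{\int|g|^3d\rho'}{\sigma^3}\le0.3041\,\frac{\sup|g|}{\sigma}. \tag{14}$$

Next, $\ln\mathbb E\,e^{\tau(\hat s^2-s^2)}=\int(e^{\tau\omega}-1-\tau\omega)\,d\mu$. Put $V=\int\omega^2d\mu\le\omega_{\max}s^2$. The right-hand side is at most $V\tau^2/2$ for $\tau<0$, and at most $V\tau^2/[2(1-\omega_{\max}\tau/3)]$ for $0<\tau<3/\omega_{\max}$.

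The standard Chernoff bounds [24] then show that, with probability at least $1-2e^{-y}$,

$$-\sqrt{2Vy}\le\hat s^2-s^2\le\sqrt{2Vy}+\omega_{\max}y/3 .$$

For $y=\ln(2/\delta)$ this implies $s^2-as\le\hat s^2\le s^2+as+a^2/6$. The upper inequality gives $\hat s\le s+a/2$. The lower one gives $\hat s\ge s-a$, because $s(s-a)\ge(s-a)^2$ when $s\ge a$. Hence the event

$$\mathcal G=\{|\hat s-s|\le a\}$$

has probability at least $1-\delta$. It depends only on the simulated sample, so this holds under both $C$ and $\bar C$.

**Proof of Theorem 1.** Let $C$ be true and let $\mu$ be admissible. Then $S$ has mean zero and variance $s^2$. If $s=0$, then $\hat s=0$ almost surely and the test does not reject.

Otherwise put $\alpha_0=\alpha-\delta-0.31\,b/s$. On $\mathcal G$, a rejection implies $0<\hat s-a\le s$, and therefore $0<\hat\alpha\le\alpha_0<1/2$. If $\alpha_0\le0$, no rejection occurs on $\mathcal G$.

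If $\alpha_0>0$, then $t_{\hat\alpha}\ge t_{\alpha_0}>0$ and $\hat s+a\ge s$, so a rejection on $\mathcal G$ implies $S>s\,t_{\alpha_0}$. By (14), this has probability at most $\alpha_0+0.31\,b/s=\alpha-\delta$. The complement of $\mathcal G$ adds at most $\delta$. ∎

**Proof of Theorem 2(i).** On $\mathcal G$ one has $\hat s-a\ge s-2a>0$, so $\hat\alpha\ge\alpha'$. One also has $\hat s+a\le s+2a$. The test therefore rejects on $\mathcal G$ whenever $S>(s+2a)\,t_{\alpha'}$.

Under $\bar C$, the statistic $S$ has variance $\|\xi\|^2$ and the mean given by (4). Applying (14) and subtracting $\delta$ gives (10). The last claim follows from $s^2=\|\xi\|^2-\int f^2\Delta\,d\nu_{\bar C}$. ∎

## Appendix B: Upper limit on the power

We first characterize the null hypothesis. Suppose that a finite intensity $\rho'=\nu'\oplus\mu'$ obeys

$$\int\xi\,d\rho'=c(k)\quad\text{for all }\xi\in\Xi. \tag{15}$$

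Taking $f=0$ shows that $\mu'$ is admissible. Taking $k=0$ shows that $\nu'$ is related to $\mu'$ by (1). Thus $\rho'$ describes an experiment in which $C$ is true.

Now set $\rho_*=(1-\xi_*)\rho$, which is positive since $b_*<1$. For $\xi\in\Xi$, equation (3) and the definition of $\xi_*$ give

$$\langle\xi,\xi_*\rangle=\mathbb ES=\int\xi\,d\rho-c(k).$$

Hence $\int\xi\,d\rho_*=c(k)$, and $\rho_*$ satisfies (15). Every valid test therefore rejects with probability at most $\alpha$ under $\rho_*$.

Up to a constant, the log-likelihood ratio of $\rho$ to $\rho_*$ is the sum $G$ of $g=-\ln(1-\xi_*)$ over all data and simulated events. By the mean value theorem,

$$\frac{|\xi_*|}{1+b_*}\le|g|\le\frac{b_*}{1-b_*}.$$

Let $m_1,\sigma_1^2$ be the mean and variance of $G$ under $\rho$, and $m_0,\sigma_0^2$ those under $\rho_*$. Then

$$\sigma_1\ge\frac{\sqrt{I_*}}{1+b_*},\qquad\sigma_0\ge\sqrt{1-b_*}\,\sigma_1,\qquad m_1-m_0=\int g\,\xi_*\,d\rho\le\sigma_1\sqrt{I_*},$$

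where the last step is the Cauchy–Schwarz inequality. For $b_*\le0.1$, the error in (14) is under both intensities at most

$$0.3041\,\frac{1+b_*}{(1-b_*)^{3/2}}\,\frac{b_*}{\sqrt{I_*}}\le\varepsilon .$$

Put $T=m_0+\sigma_0\,t_{\alpha+\varepsilon}$. Under $\rho_*$, the event $G>T$ has probability at least $\alpha$. By the Neyman–Pearson lemma, every valid test has

$$\beta\le P_\rho(G>T)\le\Phi\!\left(\frac{m_1-m_0}{\sigma_1}-\frac{\sigma_0}{\sigma_1}\,t_{\alpha+\varepsilon}\right)+\varepsilon .$$

Since $t_{\alpha+\varepsilon}\ge0$, the inequalities above give (11). ∎

## Appendix C: The product statistic

For a Poisson process with intensity $\rho'$, one has $\mathbb E\prod(1+\xi)=\exp\int\xi\,d\rho'$. When $C$ is true, the exponent equals $c(k)$. Thus $\mathbb EW_\xi=1$, and Markov's inequality gives validity.

Since $\inf\xi^\dagger>-1$, the maximizer can be varied in any direction $\xi\in\Xi$. Stationarity gives $\int\xi/(1+\xi^\dagger)\,d\rho=c(k)$, so $\rho^\dagger=\rho/(1+\xi^\dagger)$ satisfies (15). The likelihood ratio of $\rho$ to $\rho^\dagger$ is

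$$\prod(1+\xi^\dagger)\,\exp\!\left(-\int\frac{\xi^\dagger}{1+\xi^\dagger}\,d\rho\right)=W_{\xi^\dagger}.$$

For any competing statistic $W$, Jensen's inequality gives

$$\mathbb E_\rho\ln\frac{W}{W_{\xi^\dagger}}\le\ln\mathbb E_\rho\frac{W}{W_{\xi^\dagger}}=\ln\mathbb E_{\rho^\dagger}W\le0 .$$

For $\mathcal K=\{0\}$ the maximization separates in $x$. Write $u_C\,d\mu=\pi(de|x)\,d\nu_{\bar C}(x)$ on selected events, where $\pi(\cdot|x)$ has total mass $1-\Delta(x)$. At each $x$ the objective is strictly concave in $f$, with derivative

$$\frac1{1+f}-\int\frac{\pi(de|x)}{1-u_Cf}.$$

This equals $\Delta$ at $f=0$. At $f=\Delta/(1-\Delta)$ it vanishes or has the opposite sign, so a root lies between these two values. Because $\Delta$ is bounded and $\sup\Delta<1/(1+u_{\max})$, both $1+f$ and $1-u_Cf$ stay bounded away from zero there. ∎

## Appendix D: Convergence of the ceiling

The function $A^2/B$ is jointly convex. The pair $(A_{J+1},B_{J+1})$ is the average of its $J+1$ leave-one-out versions, each distributed as $(A_J,B_J)$. Hence $U_{J+1}\le U_J$.

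Let $\nu_{\bar C}(x)$ denote the density of $\nu_{\bar C}$. By the strong law of large numbers, $A_J\to\Delta(x)\,\nu_{\bar C}(x)$ and $B_J\to\nu_{\bar C}(x)$ for almost every $x$.

By convexity, $A_J^2/B_J$ is at most the average of the $J$ single-draw ratios. Since $U_1<\infty$, these averages are uniformly integrable for almost every $x$. Therefore $\mathbb E[A_J^2/B_J]\to\Delta^2(x)\,\nu_{\bar C}(x)$. Dominated convergence in $x$, with the $J=1$ term as majorant, gives $U_J\to I_\infty$.

With the modified denominator, $B_J\to(1+\bar u)\,\nu_{\bar C}(x)$, and the same argument gives $I_0$. ∎

## References

[1] U. Haisch, G. Koole, JHEP 02 (2022) 030, arXiv:2111.12589.

[2] CMS Collaboration, arXiv:2607.23352.

[3] A. Ghosh, M. Griese, U. Haisch, T. H. Park, Eur. Phys. J. C 86 (2026) 415, arXiv:2507.02032.

[4] ATLAS Collaboration, Rept. Prog. Phys. 88 (2025) 067801, arXiv:2412.01600.

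[5] S. Benevedes, J. Thaler, *Frequentist uncertainties on neural density ratios with wifi ensembles*, arXiv:2506.00113.

[6] S. Benevedes, M. Dehghan, A. Ghosh, T. H. Park, arXiv:2609.36044.

[7] B. Maier, M. Spannowsky, arXiv:2611.41264.

[8] R. Coelho Lopes de Sa, J. Sandesara, arXiv:2609.14136.

[9] R. Barlow, C. Beeston, Comput. Phys. Commun. 77 (1993) 219.

[10] G. Bohm, G. Zech, Nucl. Instrum. Meth. A 748 (2014) 1.

[11] V. A. Croft, arXiv:2605.20048.

[12] P. R. Gerber, Y. Polyanskiy, *Likelihood-free hypothesis testing*, arXiv:2211.01126.

[13] P. Forré, L. Brenner, *Anytime-valid simulation-based hypothesis testing*, arXiv:2610.08210.

[14] D. Atwood, A. Soni, Phys. Rev. D 45 (1992) 2405; M. Diehl, O. Nachtmann, Z. Phys. C 62 (1994) 397.

[15] S. Chen, A. Glioti, G. Panico, A. Wulzer, arXiv:2308.05704.

[16] R. L. Berger, D. D. Boos, J. Am. Stat. Assoc. 89 (1994) 1012.

[17] M. Austern, L. Mackey, *Efficient concentration with Gaussian approximation*, arXiv:2208.09922.

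[18] J. W. Pratt, J. Am. Stat. Assoc. 56 (1961) 549.

[19] M. Larsson, A. Ramdas, J. Ruf, *The numeraire e-variable and reverse information projection*, arXiv:2402.18810.

[20] C. Chang, B. Farmer, A. Fowlie, A. Kvellestad, arXiv:2502.08157.

[21] P. K. Rubenstein, O. Bousquet, J. Djolonga, C. Riquelme, I. Tolstikhin, *Practical and consistent estimation of f-divergences*, arXiv:1905.11112.

[22] C. Agrawal, S. S. Ghosh, A. Ghosh, arXiv:2612.05582.

[23] V. Korolev, I. Shevtsova, *An improvement of the Berry–Esseen inequality with applications to Poisson and mixed Poisson random sums*, arXiv:0912.2795.

[24] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press (2013), Chapter 2.
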